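\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\eD}{{\mathfrak D}}
\newcommand{\eE}{{\mathfrak E}}
\newcommand{\eH}{{\mathfrak H}}
\newcommand{\eK}{{\mathfrak K}}
\newcommand{\eL}{{\mathfrak L}}
\newcommand{\eM}{{\mathfrak M}}
\newcommand{\eN}{{\mathfrak N}}
\newcommand{\eP}{{\mathfrak P}}
\newcommand{\eR}{{\mathfrak R}}
\newcommand{\eV}{{\mathfrak V}}
\newcommand{\eW}{{\mathfrak W}}
\newcommand{\eX}{{\mathfrak X}}
\newcommand{\oh}{{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Degenerate matrix interpolation]
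{Degenerate Matrix Interpolation\\ in the Generalized Schur Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The possible numbers of negative and positive squares are determined
  for the solutions of a finite tangential interpolation problem for
  $p\times q$ generalized Schur functions.  The nodes have arbitrary
  multiplicities, and nothing is assumed about the Pick matrix.  Apart
  from at most one exceptional solution, the answer is governed by the
  inertia of the Pick matrix and by one further integer, which is
  computed from shift chains in its kernel.  The matrix
  Carath\'eodory-Fej\'er and trigonometric moment problems are special
  cases, and this settles a question of Alpay, Constantinescu,
  Dijksma, and Rovnyak.
\end{abstract}

\maketitle

\section{Introduction}

Let $S(z)$ be a meromorphic $p\times q$ matrix function on the open
unit disk $\bD$, with domain of holomorphy $\Omega(S)$.  Denote by
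$\nu(S)$ and $\pi(S)$ the numbers of negative and positive squares of
the kernel
\[
  K_S(w,z)=\frac{1-S(z)S(w)^*}{1-z\bar w},\qquad w,z\in\Omega(S).
\]
The functions with $\nu(S)=\nu<\infty$ form the {\bf generalized Schur
class} $\bS_\nu$, and those which also satisfy $\pi(S)=\pi$ form the
subclass $\bS_{\nu,\pi}$; we allow $\pi=\infty$.  The Pontryagin space
with reproducing kernel $K_S$ is written $\eH(S)$; see \cite{ADRS}.
We put $\tilde S(z)=S(\bar z)^*$, and for a Hermitian matrix $P$ we let
$\nu(P)$ and $\pi(P)$ count its negative and positive eigenvalues.

Which of these classes contain a function with finitely many prescribed
values or derivatives?  For scalar functions this was decided by
Woracek \cite{W1,W2} for the Nevanlinna-Pick problem and by Alpay,
Constantinescu, Dijksma, and Rovnyak \cite[Theorem 3.7]{ACDR}, who
built on Iokhvidov \cite{I}, for the Carath\'eodory-Fej\'er problem.
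Related scalar results are due to Bolotnikov \cite{B1,B2} and to
Derkach, Hassi, and de Snoo \cite{DHS}.  If $P$ is the Pick matrix, the
theorem of \cite{ACDR} says that $\bS_{\nu,\pi}$, with $\pi$ finite,
contains infinitely many solutions when
\begin{equation}\label{E:scalar}
  \nu\ge\nu(P)+\dim\ker P,\qquad \pi\ge\pi(P)+\dim\ker P,
\end{equation}
and that at most one solution violates these inequalities.

For matrix functions, Constantinescu and Gheondea \cite{CG1,CG2}
treated existence and uniqueness in the coefficient and moment problems
at the index $\nu=\nu(P)$; see also Freund and Huckle \cite{FH}.
Problems with an invertible Pick matrix are studied in
\cite{BGR,AD,DD}.  There is also an extensive theory of problems of
Takagi type \cite{AAK,BH,DS}, but there a solution is permitted to miss
some of the interpolation conditions.  The question of which indices
occur in the degenerate matrix Carath\'eodory-Fej\'er problem is left
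open at the end of Section~3 of \cite{ACDR}.  The following observation
indicates that the answer must differ in kind from \eqref{E:scalar}.

\begin{proposition}\label{P:example}
  Let $S(z)$ be a $p\times p$ function in $\bS_\nu$ such that
  $S(z)=1+az+\oh(z^2)$ at the origin.  Then $\nu\ge\rank\,(a\;\;a^*)$.
\end{proposition}

\begin{proof}
  By the factorization theorem of Kre{\u\i}n and Langer \cite{KL},
  $S=B^{-1}S_1$, where $S_1\in\bS_0$ and $B$ is a product of $\nu$
  factors $1+(b_j(z)-1)\xi_j\xi_j^*$, with scalar Blaschke factors
  $b_j$ and unit vectors $\xi_j$.  Let $\xi$ be a unit vector
  orthogonal to every $\xi_j$.  Then $\xi^*S_1(0)\xi=1$, and the
  maximum principle gives $S_1(z)\xi=S_1(z)^*\xi=\xi$ on $\bD$.  The
  same identities follow for $S(z)$, so $a\xi=a^*\xi=0$.  Hence
  $\dim(\ker a\cap\ker a^*)\ge p-\nu$.
\end{proof}

We shall see that the bound is attained.  Here the Pick matrix of the
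first coefficient is zero, and the inertia of the Pick matrix of both
coefficients depends only on $\rank a$.  Yet the least index is $1$ for
$a=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $2$
for $a=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$,
while \eqref{E:scalar} would predict $3$ in both cases.  Thus the
inertias of the successive Pick matrices, which suffice in the scalar
theory, do not determine the answer.

Section~\ref{S:tangential} contains the main result,
Theorem~\ref{T:main}.  It identifies the integer $\delta$ that replaces
$\dim\ker P$ in \eqref{E:scalar}, and it applies to rectangular
functions and to tangential conditions of any order at any finite set
of points.  In Section~\ref{S:coefficients} we compute $\delta$ for the
matrix Carath\'eodory-Fej\'er and trigonometric moment problems and so
answer the question in \cite{ACDR}.  Section~\ref{S:twosided} carries
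the result on negative squares over to two-sided conditions.

\section{Tangential interpolation}\label{S:tangential}

By {\bf data} we mean an operator $A$ on a finite-dimensional Hilbert
space $\eX\ne\{0\}$, with spectrum $\sigma(A)\subseteq\bD$, together
with operators $E\colon\eX\to\bC^p$ and $N\colon\eX\to\bC^q$ such that
\begin{equation}\label{E:obs}
  \ker E\ \text{ contains no eigenvector of }A.
\end{equation}
The {\bf nodes} are the points of $Z=\{w:\bar w\in\sigma(A)\}$.  Put
\[
  s=\min(p,q),\qquad C=\begin{pmatrix}E\\N\end{pmatrix},\qquad
  F(z)=C(1-zA)^{-1}.
\]
If $f(\lambda)$ is holomorphic near $\sigma(A)$ and its values are
operators defined on $\bC^p$, let
\[
  \Lambda(f)=\frac1{2\pi i}\oint f(\lambda)E(\lambda-A)^{-1}\,d\lambda,
\]
the integral being taken over small circles about the eigenvalues.
Then $\Lambda(1)=E$, and $\Lambda(gf)=\Lambda(f)g(A)$ for scalar
holomorphic functions $g$.

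\begin{problem}[Tangential problem]\label{Pr:tan}
  For which $\nu$ and $\pi$ does $\bS_{\nu,\pi}$ contain a $p\times q$
  function $S(z)$, holomorphic at the nodes, such that
  $\Lambda(\tilde S)=N$?
\end{problem}

For instance, the conditions $S(w_j)^*\xi_j=\eta_j$ are obtained when
$A$ is diagonal with entries $\bar w_j$, and $E$ and $N$ have columns
$\xi_j$ and $\eta_j$.  Jordan blocks produce conditions on derivatives.
The {\bf Pick matrix} is the unique solution $P$ of
\begin{equation}\label{E:stein}
  P-A^*PA=E^*E-N^*N.
\end{equation}

A {\bf chain} of length $k\ge1$ is a sequence $x,Ax,\dots,A^{k-1}x$
whose first $k-1$ terms belong to $\ker C$.  Let $\eK_k$ be the span of
all chains of length $k$ which lie in $\ker P$.  Consecutive terms of a
chain form a chain, so $\ker P=\eK_1\supseteq\eK_2\supseteq\cdots$, and
$\eK_k=\{0\}$ for $k>\dim\eX$ by \eqref{E:obs}.  For $w\in\bD$ set
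\[
  \eL_w=(1-wA)\ker N,\qquad \eL'_w=(A-\bar w)\ker E.
\]
By \eqref{E:obs}, $A-\bar w$ is one-to-one on $\ker E$, so these
subspaces have codimensions at most $q$ and $p$.  Writing $[\eM:\eL]$
for the dimension of the image of $\eM$ in $\eX/\eL$, define
\begin{align}
  \gamma_k&=\min_{w\in Z}\,
    \min\big\{[\eK_k:\eL_w],\,[\eK_k:\eL'_w]\big\},\label{E:gamma}\\
  \delta&=\dim\ker P-\sum_{k\ge1}\min(\gamma_k,\,s-1).\label{E:delta}
\end{align}
Thus $s\ge\gamma_1\ge\gamma_2\ge\cdots$.  Statement $5^\circ)$ below
shows that $\delta\ge0$.

\begin{theorem}\label{T:main}
  Let $A,E,N$ be any data, and consider the conditions
  \begin{equation}\label{E:range}
    \nu\ge\nu(P)+\delta,\qquad \pi\ge\pi(P)+\delta,\qquad
    \pi=\infty\ \text{ if }\ p>q.
  \end{equation}
  \begin{enumerate}
  \item[(a)] Whenever \eqref{E:range} holds, Problem~\ref{Pr:tan} has
    infinitely many rational solutions in $\bS_{\nu,\pi}$.
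  \end{enumerate}
  Assume $\gamma_1<s$.
  \begin{enumerate}
  \item[(b)] The indices of every solution satisfy \eqref{E:range}.
  \end{enumerate}
  Assume $\gamma_1=s$.
  \begin{enumerate}
  \item[(c)] The number $\delta$ is the largest $k$ with $\gamma_k=s$.
    There is exactly one solution $S_0(z)$ in $\bS_{\nu(P)}$.  It is
    rational, and $\pi(S_0)$ equals $\pi(P)$ if $p\le q$ and $\infty$
    if $p>q$.
  \item[(d)] The indices of every other solution satisfy
    \eqref{E:range}.
  \end{enumerate}
\end{theorem}

The plan of the proof is as follows.  A solution gives rise to a map of
$\eX$ into $\eH(S)$ with Gram matrix $P$.  Each dimension of $\ker P$
that survives under this map costs one negative and one positive
square.  We find out how large a subspace can be annihilated, and we
then remove the rest of $\ker P$ by imposing extra interpolation
conditions.

Several ingredients are familiar.  Solutions are constructed from
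unitary extensions of an isometry, following Katsnelson, Kheifets, and
Yuditski{\u\i} \cite{KKY} and \cite[Section 2]{ACDR}.  Shift chains
appear in the kernels of Toeplitz matrices \cite{HR} and, for defect
numbers $(1,1)$, in the extension theory of Kaltenb\"ack and Woracek
\cite{KW} for degenerate inner product spaces.

For a subspace $\eN$ of $\eX$, put
\[
  \eN^\flat=\{x\in\eN: Ax\in\eN,\ Cx=0\},\qquad
  r(\eN)=\dim\eN-\dim\eN^\flat.
\]
We say that $\eN$ is {\bf admissible at} $w\in\bD$ if, for $x\in\eX$,
\begin{align}
  Nx=0,\quad (1-wA)x\in\eN\quad&\Longrightarrow\quad x\in\eN^\flat,
     \label{E:A1}\\
  Ex=0,\quad (A-\bar w)x\in\eN\quad&\Longrightarrow\quad x\in\eN^\flat.
     \label{E:A2}
\end{align}
It is {\bf admissible} if it lies in $\ker P$ and is admissible at
every node.  The linear algebra that we need is collected in five
statements.

\begin{enumerate}
\item[$1^\circ$)] The inequalities $[\eN:\eL_w]\le r(\eN)$ and
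  $[\eN:\eL_w']\le r(\eN)$ always hold.  Equality in the first is
  equivalent to \eqref{E:A1}, and in the second to \eqref{E:A2}.  If
  $\eN$ is admissible at $w\notin Z$, then both $N(1-wA)^{-1}\eN$ and
  $E(A-\bar w)^{-1}\eN$ have dimension $r(\eN)$.\smallskip

\item[$2^\circ$)] A subspace which is admissible at one point is
  admissible at all but finitely many points of $\bD$.\smallskip

\item[$3^\circ$)] We have $r(\ker P)\le s$, and
  $\dim F(w)\ker P\ge r(\ker P)$ for all but finitely many
  $w\in\bD$.\smallskip

\item[$4^\circ$)] If $\eN$ is admissible,
  $\eN\subseteq\eM\subseteq\ker P$, and $r(\eM)\le r(\eN)$, then $\eM$
  is admissible.\smallskip

\item[$5^\circ$)] For every integer $t\ge0$, the greatest dimension of
  an admissible subspace $\eN$ with $r(\eN)\le t$ is
  $\sum_{k\ge1}\min(\gamma_k,t)$.
\end{enumerate}

\begin{proof}[Proofs]
  $1^\circ$) The vectors which satisfy the hypothesis of \eqref{E:A1}
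  form a space containing $\eN^\flat$, and $1-wA$ maps this space
  bijectively onto $\eN\cap\eL_w$.  The same is true for \eqref{E:A2},
  $A-\bar w$, and $\eN\cap\eL'_w$.  For the last assertion, note that
  $\eL_w$ and $\eL_w'$ are the kernels of $N(1-wA)^{-1}$ and
  $E(A-\bar w)^{-1}$.

  $2^\circ$) The map $x\mapsto\big(Nx,\,(1-wA)x+\eN\big)$ from
  $\eX/\eN^\flat$ to $\bC^q\oplus(\eX/\eN)$ is a polynomial in $w$, and
  \eqref{E:A1} says that it is one-to-one.  If this is so for one $w$,
  some minor of maximal order is a nonzero polynomial.  Condition
  \eqref{E:A2} is treated likewise, with $\bar w$ as the variable.

  $3^\circ$) Fix $\zeta$ with $|\zeta|=1$, and write $y\in\ker P$ as
  $y=(1-\zeta A)x$, so that $F(\zeta)y=Cx$.  Then
  $\ip{Px}{x}=\ip{PAx}{Ax}$, and $\|Ex\|=\|Nx\|$ by \eqref{E:stein}.
  Both coordinate projections are therefore one-to-one on
  $F(\zeta)\ker P$, and this space has dimension at most $s$.  If
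  $Cx=0$, then $A^*PAx=Px=\zeta PAx$; since $\zeta\notin\sigma(A^*)$,
  we get $PAx=Px=0$.  It follows that the kernel of $F(\zeta)$ in
  $\ker P$ is $(1-\zeta A)(\ker P)^\flat$, so
  $\dim F(\zeta)\ker P=r(\ker P)$.  Both assertions follow, the second
  because $F(z)$ is rational.

  $4^\circ$) If $\eL$ is $\eL_w$ or $\eL_w'$ with $w\in Z$, then
  $r(\eM)\le r(\eN)=[\eN:\eL]\le[\eM:\eL]$.  Now apply $1^\circ)$.

  $5^\circ$) Consider a chain $x,\dots,A^{k-1}x$.  For $j\le k-2$,
  \begin{equation}\label{E:mod}
    A^jx\equiv wA^{j+1}x \pmod{\eL_w},\qquad
    A^{j+1}x\equiv\bar wA^jx\pmod{\eL'_w}.
  \end{equation}
  So the image of the chain in $\eX/\eL_w$ is spanned by the class of
  its last term, and the image in $\eX/\eL_w'$ by the class of its
  first term.  Call these classes the {\it traces} of the chain.  In
  what follows the quotients are those with $w\in Z$.

  Let $\eN$ be admissible.  By \eqref{E:obs}, the pencil
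  $\mu-\lambda A\colon\eN^\flat\to\eN$ is one-to-one for all
  $(\mu,\lambda)\ne(0,0)$.  Its Kronecker canonical form
  \cite[Chapter XII]{G} hence consists only of singular blocks of sizes
  $k\times(k-1)$, $k\ge1$.  This means that $\eN$ has a basis made up
  of $r(\eN)$ chains.  By $1^\circ)$, their traces are linearly
  independent in each quotient.  Those of length at least $k$ lie in
  $\eK_k$, so there are at most $\min(\gamma_k,r(\eN))$ of them.
  Summation over $k$ gives the upper bound.

  To attain it, put $r=\min(\gamma_1,t)$ and
  $m_j=\max\{k:\gamma_k\ge j\}$ for $j=1,\dots,r$.  Then
  $\sum_jm_j=\sum_k\min(\gamma_k,t)$.  The chains of length $m_j$ in
  $\ker P$ form a vector space, and in each quotient the trace is a
  linear map on this space of rank at least $\gamma_{m_j}\ge j$.  A
  complex vector space is not a finite union of proper subspaces.  We
  can therefore choose successively chains $x_j,\dots,A^{m_j-1}x_j$ in
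  $\ker P$, $j=1,\dots,r$, whose traces are linearly independent in
  every one of the quotients.  Let $\eN$ be their span.  All terms but
  the last of each chain are in $\eN^\flat$, so $r(\eN)\le r$, and
  $\eN$ is admissible by $1^\circ)$.

  It remains to see that $\dim\eN=\sum m_j$.  Otherwise there is a
  relation $\sum f_j(A)x_j=0$ with polynomials $f_j$, not all zero,
  such that $\deg f_j<m_j$; take one with $\max\deg f_j$ least.  For a
  node $w$, reduction modulo $\eL_w'$ gives $f_j(\bar w)=0$, say
  $f_j(\lambda)=(\lambda-\bar w)g_j(\lambda)$.  The vector
  $\sum g_j(A)x_j$ is annihilated by $E$ and by $A-\bar w$.  It is zero
  by \eqref{E:obs}, and this contradicts the choice of the relation.
\end{proof}

We turn to necessary conditions.  We use the fact that a densely
defined isometric linear relation between Pontryagin spaces of equal
negative index is contained in the graph of a continuous, everywhere
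defined isometry \cite[Section 1.4]{ADRS}, and the identity
\begin{equation}\label{E:mobius}
  (1-wA)^*G(1-wA)-(A-\bar w)^*G(A-\bar w)=(1-|w|^2)(G-A^*GA),
\end{equation}
valid for every operator $G$ on $\eX$.

\begin{proposition}\label{P:nec}
  Let $S(z)$ be a solution of Problem~\ref{Pr:tan}, and let $\eN_S$ be
  the space of all $x\in\eX$ such that $(E-S(z)N)(1-zA)^{-1}x\equiv0$.
  Then $\eN_S$ is admissible, and
  \begin{equation}\label{E:lower}
    \nu(S)\ge\nu(P)+e,\qquad\pi(S)\ge\pi(P)+e,\qquad
    e=\dim\ker P-\dim\eN_S.
  \end{equation}
  If $r(\eN_S)=s$, then no other solution $S'(z)$ satisfies
  $\eN_{S'}\supseteq\eN_S$.
\end{proposition}

\begin{proof}
  For $\bar\lambda\in\Omega(S)$ define
  $k(\lambda)\colon\bC^p\to\eH(S)$ by
  $k(\lambda)\xi=K_S(\bar\lambda,\cdot)\xi$.  This is a holomorphic
  function of $\lambda$.  The operator
  $\iota=\Lambda(k)\colon\eX\to\eH(S)$ is given by
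  \[
    (\iota x)(z)=(E-S(z)N)(1-zA)^{-1}x,
  \]
  and so $\ker\iota=\eN_S$.

  Fix $w\in\Omega(S)$, and put $c=(1-|w|^2)^{1/2}$.  The pairs
  \[
    \left(
    \begin{pmatrix}(\lambda-\bar w)k(\lambda)\xi\\ c\,\xi\end{pmatrix},
    \begin{pmatrix}(1-w\lambda)k(\lambda)\xi\\
       c\,\tilde S(\lambda)\xi\end{pmatrix}\right),
    \qquad\bar\lambda\in\Omega(S),\ \xi\in\bC^p,
  \]
  span a relation from $\eH(S)\oplus\bC^p$ to $\eH(S)\oplus\bC^q$.  It
  is isometric because
  \[
    (1-w\lambda)(1-\bar w\bar\mu)-(\lambda-\bar w)(\bar\mu-w)
    =c^2(1-\lambda\bar\mu).
  \]
  Its domain contains $0\oplus\bC^p$ (take $\lambda=\bar w$), hence
  also $k(\lambda)\xi\oplus0$ for $\lambda\ne\bar w$, and so it is
  dense.  Let $U_w$ be the continuous isometry which extends the
  relation.  Applying $\Lambda$, and also taking $\lambda=\bar w$, we
  obtain
  \begin{equation}\label{E:Uw}
    U_w\begin{pmatrix}\iota(A-\bar w)x\\ cEx\end{pmatrix}
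    =\begin{pmatrix}\iota(1-wA)x\\ cNx\end{pmatrix},\qquad
    U_w\begin{pmatrix}0\\ \xi\end{pmatrix}
    =\begin{pmatrix}c\,k(\bar w)\xi\\ S(w)^*\xi\end{pmatrix}.
  \end{equation}
  By the first formula and \eqref{E:mobius}, $\iota^*\iota$ solves
  \eqref{E:stein}.  Thus $\iota^*\iota=P$ and $\eN_S\subseteq\ker P$.
  An isometry on a Pontryagin space is one-to-one, so if either of the
  two columns in the first formula vanishes, both do.  In that case
  $Cx=0$, and $\iota x=\iota Ax=0$ because $|w|\neq1$.  Hence $\eN_S$
  is admissible at every point of $\Omega(S)$, and in particular at the
  nodes.

  The range of $\iota$ is the orthogonal direct sum of a nondegenerate
  subspace with indices $\nu(P),\pi(P)$ and a neutral subspace of
  dimension $e$.  The orthogonal complement of the first summand is a
  Pontryagin space that contains the second, so both of its indices are
  at least $e$.  This proves \eqref{E:lower}.

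  Finally, for $y\in\eN_S$ and $w\in\Omega(S)\setminus Z$,
  \begin{align*}
    S(w)N(1-wA)^{-1}y&=E(1-wA)^{-1}y,\\
    S(w)^*E(A-\bar w)^{-1}y&=N(A-\bar w)^{-1}y.
  \end{align*}
  The first identity is the definition of $\eN_S$, and the second comes
  from \eqref{E:Uw} with $x=(A-\bar w)^{-1}y$.  If
  $\eN_{S'}\supseteq\eN_S$, they hold for $S'$ as well.  By $1^\circ)$,
  the first identity determines $S(w)$ when $r(\eN_S)=q$, and the
  second does so when $r(\eN_S)=p$.
\end{proof}

Solutions are first constructed in the case where all of $\ker P$ can
be annihilated.

\begin{proposition}\label{P:exist}
  Assume that $\ker P$ is admissible.
  \begin{enumerate}
  \item[(1)] Problem~\ref{Pr:tan} has a rational solution with
    $\nu(S)=\nu(P)$ and, if $p\le q$, with $\pi(S)=\pi(P)$.
  \item[(2)] If $r(\ker P)<s$, there are infinitely many such
    solutions, and also infinitely many rational solutions in
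    $\bS_{\nu(P),\infty}$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By $2^\circ)$, $\ker P$ is admissible at some $w_0\notin Z$.  We
  first move this point to the origin.  Put
  $\varphi(z)=(z-w_0)/(1-\bar w_0z)$ and $R=(1-w_0A)^{-1}$, and replace
  $A$, $C$, and $S$ by
  \[
    (A-\bar w_0)R,\qquad(1-|w_0|^2)^{1/2}CR,\qquad S\circ\varphi^{-1}.
  \]
  The indices of $S$ do not change, and neither does $P$, by
  \eqref{E:mobius}.  Solutions correspond to solutions, since
  $\Lambda(gM)=MEg(A)$ for scalar functions $g$ and constant matrices
  $M$.  The new subspaces $\eL_{\varphi(w)},\eL'_{\varphi(w)}$ are the
  old $\eL_w,\eL_w'$, and $\eN^\flat$ is replaced by $R^{-1}\eN^\flat$.
  So $r(\eN)$ is preserved, and admissibility is too, by $1^\circ)$.
  We may thus suppose that $0\notin Z$ and that $\ker P$ is admissible
  at $0$.

  Let $\eH=\eX/\ker P$ with the inner product induced by $P$, and let
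  $\iota\colon\eX\to\eH$ be the quotient map.  Choose $m\ge\max(p,q)$,
  embed $\bC^p$ and $\bC^q$ in $\bC^m$ by the first coordinates, and
  put $\eE=\eH\oplus\bC^m$.  Adjoints and orthogonal complements refer
  to the indefinite inner product of $\eE$.  Consider
  \[
    V\colon\ \iota Ax\oplus Ex\ \mapsto\ \iota x\oplus Nx,
    \qquad x\in\eX.
  \]
  By admissibility at $0$, each side vanishes exactly when
  $x\in(\ker P)^\flat$.  So $V$ is a linear bijection between subspaces
  $\eD$ and $\eR$ of $\eE$, and it is isometric by \eqref{E:stein}.
  According to Witt's theorem \cite[Chapter 7]{Sch}, an isometric
  bijection between subspaces of a finite-dimensional nondegenerate
  Hermitian space extends to a unitary operator on the space.  Let
  $U_0$ be such an extension of $V$.  Choose $Y\colon\bC^\ell\to\eE$
  with range $\eD^\perp$, and for $\ell\times\ell$ matrices $X$ put
  \[
    U(X)=U_0(1+YXY^*)=
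    \begin{pmatrix}U_{11}&U_{12}\\U_{21}&U_{22}\end{pmatrix}
    \quad\text{on}\quad\eH\oplus\bC^m.
  \]
  We have $\ker Y^*=\eD$ and $\ker(U_0Y)^*=\eR$.  In particular, $U(X)$
  extends $V$ and $U(X)^*$ extends $V^{-1}$.

  \medskip\noindent
  {\it Claim $1$: For each node $w$, $\det(1-\bar wU_{11})$ is a
  nonzero polynomial in the entries of $X$.}

  The argument is the usual one for fixed modes under output feedback;
  compare \cite{WD}.  Let $\Pi$ be the projection of $\eE$ onto $\eH$.
  The determinant is that of $M=1-\bar w\Pi U(X)$.  Choose $X$ so that
  $M$ has the largest possible rank, and suppose that $Mf=M^*g=0$ with
  $f,g\ne0$.  If both $Y^*f$ and $(U_0Y)^*\Pi g$ were nonzero, then,
  since $w\ne0$, a rank one change of $X$ would add to $M$ a rank one
  operator which does not annihilate $f$ and whose range is not in
  $\ran M$.  This would raise the rank.  Hence $f\in\eD$ or
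  $\Pi g\in\eR$.

  If $f=\iota Ax\oplus Ex$, then $Mf=0$ says that $Ex=0$ and
  $\iota(A-\bar w)x=0$.  By \eqref{E:A2}, $f=0$.  If
  $\Pi g=\iota x\oplus Nx$, then $Nx=0$ and
  $g=wU(X)^*\Pi g=w(\iota Ax\oplus Ex)$, whence $\iota(1-wA)x=0$.  By
  \eqref{E:A1}, $g=0$.  Either way we have a contradiction.

  \medskip\noindent
  {\it Claim $2$: A nonzero polynomial in the entries of $X$ is nonzero
  at some $X$ for which $U(X)$ is unitary.}

  The map $H\mapsto X=2iH(1-iY^*YH)^{-1}$ is biholomorphic near $H=0$,
  and
  \[
    1+YXY^*=(1+iYHY^*)(1-iYHY^*)^{-1}.
  \]
  This operator is unitary when $H$ is Hermitian.  A holomorphic
  function of $H$ that vanishes for all small Hermitian $H$ vanishes
  near $0$, and the claim follows.

  \medskip
  By the two claims we can choose $X$ so that $U=U(X)$ is unitary and
  $1-\lambda U_{11}$ is invertible for all $\lambda\in\sigma(A)$.
  Define a rational $m\times m$ function $\Sigma(z)$, holomorphic at
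  the nodes, by
  \[
    \tilde\Sigma(\lambda)=U_{22}+\lambda U_{21}\Gamma(\lambda),\qquad
    \Gamma(\lambda)=(1-\lambda U_{11})^{-1}U_{12}.
  \]
  Since $U$ extends $V$, we have $U_{21}\iota A+U_{22}E=N$ and
  \[
    U_{12}E=\iota-U_{11}\iota A
    =(1-\lambda U_{11})\iota+U_{11}\iota(\lambda-A).
  \]
  The last identity gives $\Lambda(\Gamma)=\iota$, and therefore
  $\Lambda(\tilde\Sigma)=N$.  Write the first $p$ rows of $\Sigma$ as
  $(S\;\;S_2)$, where $S$ has $q$ columns.  Then $\Lambda(\tilde S)=N$.

  The operator $U$ maps $\lambda\Gamma(\lambda)\xi\oplus\xi$ to
  $\Gamma(\lambda)\xi\oplus\tilde\Sigma(\lambda)\xi$, and so
  $K_\Sigma(w,z)=\Gamma(\bar z)^*\Gamma(\bar w)$.  With $\Gamma_1$
  denoting the restriction of $\Gamma$ to $\bC^p$, this yields
  \begin{equation}\label{E:sum}
    K_S(w,z)=\Gamma_1(\bar z)^*\Gamma_1(\bar w)
    +\frac{S_2(z)S_2(w)^*}{1-z\bar w}.
  \end{equation}
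  The first kernel on the right has at most $\nu(P)$ negative and
  $\pi(P)$ positive squares.  The second is nonnegative, and it is
  absent if $p\le q$ and we take $m=q$.  Together with \eqref{E:lower},
  this proves (1).

  Now let $r(\ker P)<s$.  By $1^\circ)$ with $w=0$, the spaces
  $\eD\cap\bC^m=EA^{-1}\ker P$ and $\eR\cap\bC^m=N\ker P$ are proper
  subspaces of $\bC^p$ and $\bC^q$.  Fix $\xi\in\bC^p\setminus\eD$.
  For every $\eta\in\bC^m\setminus\eR$,
  \[
    \ip{\Sigma(0)^*\xi}{\eta}
    =\ip{U_0\xi}{\eta}+\ip{XY^*\xi}{(U_0Y)^*\eta}
  \]
  is a nonconstant polynomial in $X$.  Taking $\eta\in\bC^q\setminus\eR$
  and applying Claim 2 to a product of polynomials, we can make
  $\ip{S(0)^*\xi}{\eta}$ avoid any given finite set.  So the
  construction gives infinitely many solutions.  If $m>\max(p,q)$, we
  may use in addition the last coordinate vector of $\bC^m$ as $\eta$
  and arrange that $S_2(0)\ne0$.  The last kernel in \eqref{E:sum} then
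  has infinitely many positive squares, and $\pi(S)=\infty$.
\end{proof}

The general case is reduced to this one by adjoining conditions
$S(w)^*\xi=\eta$, where $w\in\bD\setminus Z$ and $\xi\ne0$.  The
enlarged data are
\[
  \hat A=A\oplus\bar w,\qquad\hat E=(E\;\;\xi),\qquad
  \hat N=(N\;\;\eta)
\]
on $\eX\oplus\bC$.  They satisfy \eqref{E:obs}, and their solutions are
solutions for the original data.  For subspaces $\eN$ of $\eX$, the
space $\eN^\flat$ and the number $r(\eN)$ are unaffected.  Call an
admissible subspace $\eN$ {\bf saturated} if $r(\eM)>r(\eN)$ whenever
$\eN\subsetneq\eM\subseteq\ker P$.

\begin{proposition}\label{P:adjoin}
  Let $\eN$ be admissible and saturated, with $r(\eN)<s$.  One
  condition can be adjoined so that $\eN$ remains admissible and
  saturated and the new Pick matrix $\hat P$ has the following
  property.
  \begin{enumerate}
  \item[(1)] If $\eN\ne\ker P$, then $\nu(\hat P)=\nu(P)+1$,
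    $\pi(\hat P)=\pi(P)+1$, and $\dim\ker\hat P=\dim\ker P-1$.
  \item[(2)] If $\eN=\ker P$, then $\ker\hat P=\eN$, and
    $(\nu(\hat P),\pi(\hat P))$ is whichever we please of
    $(\nu(P)+1,\pi(P))$ and $(\nu(P),\pi(P)+1)$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $r=r(\eN)$, let $J=1\oplus(-1)$ on $\bC^p\oplus\bC^q$, and let
  $P^\dagger$ be the Moore-Penrose inverse of $P$.  Since $F(z)$ is
  bounded on $\bD$, by $2^\circ)$ and $3^\circ)$ there is a point
  $w\in\bD\setminus Z$ at which $\eN$ is admissible and
  \begin{equation}\label{E:choice}
    \dim F(w)\ker P\ge r(\ker P),\qquad
    (1-|w|^2)\,\|P^\dagger\|\,\|F(w)\|^2<1.
  \end{equation}
  With $v=\xi\oplus\eta$, equation \eqref{E:stein} gives
  \[
    \hat P=\begin{pmatrix}P&b\\b^*&c\end{pmatrix},\qquad
    b=F(w)^*Jv,\qquad c=\frac{\ip{Jv}{v}}{1-|w|^2}.
  \]
  Thus $\eN\subseteq\ker\hat P$ if and only if $v$ belongs to
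  $\eW=(JF(w)\eN)^\perp$.  As $F(w)$ annihilates $(1-wA)\eN^\flat$, the
  codimension of $\eW$ is $\dim F(w)\eN\le r$.  By \eqref{E:A1},
  $F(w)\eN$ meets $\bC^p\oplus0$ only in zero, so every $\xi\in\bC^p$
  is the first component of a vector in $\eW$.  Since $r<p$, it follows
  from $1^\circ)$ that
  \[
    \eW_0=\{\xi\oplus\eta\in\eW:\xi\in E(A-\bar w)^{-1}\eN\}
  \]
  is a proper subspace of $\eW$.

  Let $v\in\eW\setminus\eW_0$.  Then $\xi\ne0$, and $\eN$ is admissible
  for the enlarged data.  Indeed, suppose that $x\oplus t$ satisfies
  the hypothesis of \eqref{E:A1} or \eqref{E:A2} for these data at a
  point of $Z\cup\{w\}$.  It is enough to show that $t=0$, for then the
  old condition applies.  This is evident from the last coordinate,
  except in the case of \eqref{E:A2} at $w$.  There we have
  $(A-\bar w)x\in\eN$ and $Ex+t\xi=0$, and $t=0$ because
  $v\notin\eW_0$.

  (1) By saturation and \eqref{E:choice}, $F(w)\ker P$ is strictly
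  larger than $F(w)\eN$.  So the vectors $v\in\eW$ with
  $b\perp\ker P$ form a proper subspace of $\eW$.  Choose $v\in\eW$
  outside this subspace and outside $\eW_0$.  Then $b\notin\ran P$, and
  $\ker\hat P=\{y\in\ker P:y\perp b\}$.  The rank has increased by two,
  so by interlacing each index has increased by one.  Saturation
  persists since $\ker\hat P\subseteq\ker P$.

  (2) Now $b\in\ran P$ for all $v\in\eW$, and $\hat P$ is congruent to
  $P\oplus h(v)$, where
  \[
    h(v)=\ip{Jv}{v}-(1-|w|^2)\ip{P^\dagger b}{b}.
  \]
  As its codimension is less than $s$, the space $\eW$ contains nonzero
  vectors of each of the forms $\xi\oplus0$ and $0\oplus\eta$.  By
  \eqref{E:choice}, $h$ is positive on the former and negative on the
  latter.  It therefore takes both signs on the dense subset
  $\eW\setminus\eW_0$ of $\eW$.  When $h(v)\ne0$ we have
  $\ker\hat P=\eN$, and saturation is trivial.
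\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  (a) Among the admissible subspaces with $r(\eN)\le s-1$, choose one
  of greatest dimension.  It is saturated by $4^\circ)$, and its
  codimension in $\ker P$ is $\delta$ by $5^\circ)$.  After $\delta$
  applications of Proposition~\ref{P:adjoin}(1), the Pick matrix has
  kernel $\eN$ and indices $\nu(P)+\delta$ and $\pi(P)+\delta$.  By
  Proposition~\ref{P:adjoin}(2) we can go on to raise the negative
  index to $\nu$ and, if $\pi$ is finite, the positive index to $\pi$.
  Proposition~\ref{P:exist}(2), applied to the resulting data, supplies
  the required solutions.

  (b) If $p>q$, then $\pi(S)=\infty$ for every $S(z)$.  For the matrix
  of $K_S$ at $k$ distinct points is a positive definite matrix of
  order $kp$ minus a matrix of rank at most $kq$, and so it has at
  least $k(p-q)$ positive eigenvalues.  By this remark, $5^\circ)$, and
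  \eqref{E:lower}, the indices of any solution with $r(\eN_S)<s$
  satisfy \eqref{E:range}.  Since $r(\eN_S)\le\gamma_1$ by $1^\circ)$,
  we obtain (b).

  (c) and (d).  If $\gamma_1=s$, then $1^\circ)$ and $3^\circ)$ show
  that $\ker P$ is admissible and $r(\ker P)=s$.  By $5^\circ)$,
  $\dim\ker P=\sum\gamma_k$, so $\delta$ is the number of indices $k$
  with $\gamma_k=s$.  In particular $\delta\ge1$.  Let $S_0(z)$ be a
  solution as in Proposition~\ref{P:exist}(1).  By \eqref{E:lower},
  $\eN_{S_0}=\ker P$.  If the indices of a solution $S(z)$ violate
  \eqref{E:range}, as they do when $\nu(S)=\nu(P)$, then $r(\eN_S)=s$
  by the proof of (b).  Since $\eN_{S_0}\supseteq\eN_S$, the last
  assertion of Proposition~\ref{P:nec} gives $S=S_0$.
\end{proof}

\section{Matrix coefficients and moments}\label{S:coefficients}

When the origin is the only node, the numbers \eqref{E:gamma} can be
read off from linear equations in the given coefficients, and the
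exceptional case is recognized by a rank condition.

\begin{problem}[Matrix Carath\'eodory-Fej\'er problem]\label{Pr:CF}
  Given a polynomial $a(z)=a_0+a_1z+\dots+a_{n-1}z^{n-1}$ with
  $p\times q$ coefficients, find all $\nu$ and $\pi$ such that some
  function in $\bS_{\nu,\pi}$ has the form $a(z)+\oh(z^n)$ at the
  origin.
\end{problem}

For $1\le j\le n$ let
\[
  T_j=\begin{pmatrix}a_0&&0\\ \vdots&\ddots&\\
     a_{j-1}&\cdots&a_0\end{pmatrix},\qquad
  P_j=1-T_jT_j^*,\qquad d_j=\dim\ker P_j,
\]
and put $d_0=0$.  For $0\le l\le n-1$, consider all pairs of
polynomials $u(z)=\sum_{j=0}^lu_jz^j$ and $v(z)=\sum_{j=0}^lv_jz^j$,
with coefficients in $\bC^q$ and $\bC^p$ respectively, such that
\begin{equation}\label{E:pade}
  a(z)u(z)=v(z)+\oh(z^n),\qquad
  \tilde a(z)\,z^lv(1/z)=z^lu(1/z)+\oh(z^n).
\end{equation}
Let $\alpha_l$ be the dimension of the space of vectors $u_0$, and
$\beta_l$ that of the space of vectors $v_l$, which occur in such
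pairs.  As before, $s=\min(p,q)$.

\begin{theorem}\label{T:CF}
  Let $a_0,\dots,a_{n-1}$ be $p\times q$ matrices, and take $P=P_n$ in
  \eqref{E:range}.

  \noindent Assume $d_n-d_{n-1}\ne s$, and put
  $\delta=d_n-\sum_{l=0}^{n-1}\min(\alpha_l,\beta_l)$.
  \begin{enumerate}
  \item[(a$'$)] Problem~\ref{Pr:CF} has infinitely many solutions in
    $\bS_{\nu,\pi}$ if \eqref{E:range} holds, and none otherwise.
  \end{enumerate}
  Assume $d_n-d_{n-1}=s$, and let $\delta$ be the largest $k\le n$ such
  that $d_n-d_{n-k}=ks$.
  \begin{enumerate}
  \item[(b$'$)] Exactly one solution belongs to $\bS_{\nu(P_n)}$.  It
    has $\pi(P_n)$ positive squares if $p\le q$, and infinitely many if
    $p>q$.
  \item[(c$'$)] Apart from this function, there are infinitely many
    solutions in $\bS_{\nu,\pi}$ if \eqref{E:range} holds, and none
    otherwise.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\eX$ be the space of polynomials $x=\sum_{j<n}x_jz^j$ with
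  coefficients in $\bC^p$, identified with their columns of
  coefficients.  Put
  \[
    Ax=(x-x_0)/z,\qquad Ex=x_0,\qquad Nx=\sum_{j<n}a_j^*x_j.
  \]
  For these data Problem~\ref{Pr:tan} is Problem~\ref{Pr:CF}.  We have
  $Z=\{0\}$, and $P=P_n$ because $NA^jx=(T_n^*x)_j$.  Also
  $\eL_0=\ker N$ and $\eL_0'=\ran A=\{x:x_{n-1}=0\}$.  Chains of length
  greater than $n$ are zero.  By Theorem~\ref{T:main}, it is enough to
  establish two claims for $0\le l\le n-1$.

  \medskip\noindent
  {\it Claim $1$: $\gamma_{n-l}=\min(\alpha_l,\beta_l)$.}

  The chains of length $k=n-l$ are the sequences $z^{k-1}v,\dots,zv,v$
  such that $\deg v\le l$ and $N(z^iv)=0$ for $1\le i<k$.  By
  \eqref{E:stein}, $Px=A^*PAx$ whenever $Cx=0$, so such a chain lies in
  $\ker P$ if and only if $Pv=0$.  On comparing coefficients, we see
  that the second relation in \eqref{E:pade} says that $u=T_n^*v$ and
  $N(z^iv)=0$ for $1\le i<k$.  The first says that $T_nu=v$.  Hence the
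  pairs \eqref{E:pade} correspond exactly to the chains of length $k$
  in $\ker P$.  The trace of the chain in $\eX/\eL_0$ is identified
  with $Nv=u_0$, and its trace in $\eX/\eL_0'$ with $v_l$.  Thus
  $[\eK_k:\eL_0]=\alpha_l$ and $[\eK_k:\eL'_0]=\beta_l$.

  \medskip\noindent
  {\it Claim $2$: $\gamma_{n-l}=s$ if and only if $d_n-d_l=(n-l)s$.}

  Replacing $a$ by $\tilde a$ and $(u,v)$ by
  $(z^lv(1/z),z^lu(1/z))$ interchanges $\alpha_l$ and $\beta_l$.  It
  does not alter $d_j$, which is the dimension of the space of pairs
  \eqref{E:pade} with $j$ and $j-1$ in place of $n$ and $l$.  So we may
  suppose that $s=p$.  The condition on the right is then
  $\rank P_l=\rank P_n$, where $\rank P_0=0$.  Since $P_l$ is a leading
  section of the Hermitian matrix $P$, this holds if and only if the
  first $l$ block columns of $P$ span its range.

  If $\gamma_{n-l}=p$, then $\beta_l=p$, and the chains in Claim 1
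  express each of the last $n-l$ block columns in terms of the
  preceding ones.  So the first $l$ span the range.

  Conversely, suppose that they do, and put
  $\eV_j=\{v\in\ker P:\deg v\le j\}$, with $\eV_{-1}=\{0\}$.  Then
  $\dim\eV_l-\dim\eV_{l-1}=p$ and $\ker P+\ran A=\eX$.  The latter
  means that $[\ker P:\eL_0']=p$, so by $1^\circ)$ and $3^\circ)$,
  $\ker P$ satisfies \eqref{E:A2} at $0$.  That is, if
  $v\in\eV_{n-2}$, then $zv\in\ker P\cap\ker C$.  Hence every
  $v\in\eV_l$ is the last term of a chain of length $n-l$ in $\ker P$,
  and so $\beta_l=p$ and $\alpha_l=\dim N\eV_l$.  Let $v\in\eV_l$ and
  $Nv=0$.  From $v=T_nT_n^*v$ we get $v_0=a_0Nv=0$.  Thus $Cv=0$ and
  $A^*PAv=Pv=0$.  The vector $PAv$ is orthogonal to $\ran A$ and to
  $\ker P$, and is therefore zero.  It follows that $A$ maps
  $\eV_l\cap\ker N$ one-to-one into $\eV_{l-1}$.  Consequently
  $\alpha_l\ge\dim\eV_l-\dim\eV_{l-1}=p$, and $\gamma_{n-l}=p$.
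\end{proof}

In both cases of the theorem, $\delta$ is the number \eqref{E:delta}.
When $s=1$ it equals $d_n$, and for $p=q=1$ we recover
\cite[Theorem 3.7]{ACDR}, with the cases distinguished as in
\cite[Corollary 3.8]{ACDR}.  Statement (c$'$) is the matrix analogue of
parts (d$'$) and (e$'$) of that theorem, and (a$'$) contains the
analogue of its parts (f$'$)--(h$'$).

Two examples with $p=q$ illustrate the two cases.  For $a(z)=1$ we have
$P_n=0$ and $d_n=np$, but $\delta$ is only $n$.  For the data of
Proposition~\ref{P:example} with $a\ne0$, put $\rho=\rank a$ and
$\kappa=\rank\,(a\;\;a^*)$.  Then
\begin{gather*}
  \nu(P_2)=\pi(P_2)=\rho,\qquad d_1=p,\qquad d_2=2(p-\rho),\\
  \alpha_0=\beta_0=p-\kappa,\qquad\alpha_1=\beta_1=p-\rho.
\end{gather*}
Hence $\delta=\kappa-\rho$, and $\bS_{\nu,\pi}$ contains a solution if
and only if $\nu\ge\kappa$ and $\pi\ge\kappa$.

Next let $c_0=c_0^*,c_1,c_2,\dots$ be $p\times p$ matrices.  Put
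$c_{-j}=c_j^*$ and $M_k=(c_{i-j})_{i,j=0}^k$, with $\rank M_{-1}=0$.
The sequence belongs to $\eP_{\nu,\pi}$ if the nondecreasing sequences
$\nu(M_k)$ and $\pi(M_k)$ have limits $\nu<\infty$ and $\pi\le\infty$.

\begin{problem}[Matrix trigonometric moment problem]\label{Pr:trig}
  Given $c_0=c_0^*,c_1,\dots,c_{n-1}$, find all $\nu$ and $\pi$ such
  that these matrices begin a sequence in $\eP_{\nu,\pi}$.
\end{problem}

The matrix $c_0$ may be singular or indefinite.  For $0\le l\le n-1$,
let $\alpha_l'$ and $\beta_l'$ be the dimensions of the spaces of
vectors $y_0$ and $y_l$, respectively, which occur in solutions of
\begin{equation}\label{E:toep}
  \sum_{j=0}^lc_{i-j}y_j=0,\qquad l-n<i<n.
\end{equation}

\begin{theorem}\label{T:trig}
  Put $M=M_{n-1}$ and
  \[
    \delta=\dim\ker M-\sum_{l=0}^{n-1}\min(\alpha_l',\beta_l',p-1).
  \]
  Problem~\ref{Pr:trig} has infinitely many solutions in
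  $\eP_{\nu,\pi}$ whenever $\nu\ge\nu(M)+\delta$ and
  $\pi\ge\pi(M)+\delta$.  If $\rank M>\rank M_{n-2}$, there are no
  solutions in any other class.  If $\rank M=\rank M_{n-2}$, there is
  exactly one further solution, and it belongs to
  $\eP_{\nu(M),\pi(M)}$; in this case $\delta$ is the largest $k\le n$
  such that $\rank M_{n-1-k}=\rank M$.
\end{theorem}

\begin{proof}
  For a sequence in $\eP_{\nu,\pi}$, the series
  $f(z)=\frac12c_0+c_1z+c_2z^2+\cdots$ converges near the origin.  This
  is known from \cite{CG2} (see also \cite[Theorem 3.4]{ACDR}), and the
  reason is brief.  The matrices $M_k$ define an inner product with
  $\nu$ negative squares on the $\bC^p$-valued polynomials, for which
  multiplication by $z$ is isometric.  It induces a continuous isometry
  $U$ on the Pontryagin space obtained by factoring out the isotropic
  part and completing.  Since $\ip{c_j\xi}{\eta}$ is the inner product
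  of $\xi$ and $U^j\eta$, the $c_j$ grow at most geometrically.

  After multiplying all moments by a positive number, we may suppose
  that $1+\frac12c_0$ is invertible.  The formula $S=(1+f)^{-1}(1-f)$
  then gives a bijection between the formal extensions of
  $c_0,\dots,c_{n-1}$ and those of certain coefficients
  $a_0,\dots,a_{n-1}$, and it preserves convergence in both directions.
  If $B_k$ is the lower triangular block Toeplitz matrix of the first
  $k$ coefficients of $f$, then
  \begin{equation}\label{E:cong}
    (1+B_k)P_k(1+B_k)^*=2M_{k-1}.
  \end{equation}
  By \cite[Theorem 4.1]{ACDR}, applied to $\pm K_S$, the numbers of
  negative and positive squares of $K_S$ near the origin are the limits
  of $\nu(P_k)$ and $\pi(P_k)$.  When the first is finite, $S(z)$
  continues meromorphically to $\bD$ with the same numbers of squares
  \cite{KL,ADRS}.  So solutions of Problem~\ref{Pr:trig} in
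  $\eP_{\nu,\pi}$ correspond bijectively to solutions of
  Problem~\ref{Pr:CF} in $\bS_{\nu,\pi}$.

  By \eqref{E:cong}, the map $y\mapsto x=(1+B_n)^*y$ takes $\ker M$
  onto $\ker P_n$.  It commutes with $A$, and $T_n^*x=(1-B_n)^*y$.  For
  $y\in\ker M$ we have $B_n^*y=-B_ny$, and hence
  \[
    Ex=(1-\tfrac12c_0)y_0,\qquad Nx=(1+\tfrac12c_0)y_0,\qquad
    x_{n-1}=(1+\tfrac12c_0)y_{n-1}.
  \]
  Chains of length $n-l$ in $\ker P_n$ thus correspond to polynomials
  $y$ of degree at most $l$ such that $y,zy,\dots,z^{n-l-1}y\in\ker M$,
  that is, to solutions of \eqref{E:toep}.  The same formulas show that
  $\alpha_l=\alpha_l'$ and $\beta_l=\beta_l'$.  The assertions now
  follow from Theorem~\ref{T:CF}, \eqref{E:delta}, and \eqref{E:cong}.
\end{proof}

\section{A remark on two-sided interpolation}\label{S:twosided}

As far as negative squares are concerned, Theorem~\ref{T:main} also
covers conditions imposed from both sides.  Let $\theta_1(z)$ and
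$\theta_2(z)$ be finite Blaschke-Potapov products of sizes $p\times p$
and $q\times q$, not both constant.  Let $Z$ be the zero set of
$b=\det\theta_1\det\theta_2$ in $\bD$, and let $a(z)$ be a $p\times q$
function holomorphic near $Z$.  The two-sided problem asks for
functions $S(z)$ in $\bS_\nu$ such that
\begin{equation}\label{E:two}
  \theta_1^{-1}(S-a)\theta_2^{-1}\quad\text{is holomorphic on }Z.
\end{equation}
The function $a'=b\,\theta_1^{-1}a\,\theta_2^{-1}$ is holomorphic on
$Z$.  To require that $(S'-a')/b$ be holomorphic on $Z$ is to prescribe
finitely many Taylor coefficients of $S'$ at each point of $Z$, and
this is an instance of Problem~\ref{Pr:tan}.  Let $P$, $\gamma_1$, and
$\delta$ be formed from its data.

\begin{theorem}
  For every $\nu\ge\nu(P)+\delta$, infinitely many functions in
  $\bS_\nu$ satisfy \eqref{E:two}.  If $\gamma_1<s$, no function of
  smaller index does so.  If $\gamma_1=s$, exactly one does, and its
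  index is $\nu(P)$.
\end{theorem}

\begin{proof}
  Put $S'=b\,\theta_1^{-1}S\theta_2^{-1}$.  Then \eqref{E:two} holds if
  and only if $(S'-a')/b$ is holomorphic on $Z$, and in that case $S$
  and $S'$ are both holomorphic on $Z$.  By the Kre{\u\i}n-Langer
  factorization \cite{KL}, a meromorphic matrix function belongs to
  $\bS_\nu$ if and only if its poles in $\bD$ have total McMillan
  multiplicity $\nu$ and the upper limit of its norm as $|z|\to1$ is at
  most one.  The factors $b,\theta_1,\theta_2$ are holomorphic and
  invertible on $\overline{\bD}\setminus Z$ and unitary on the circle.
  Hence $S\in\bS_\nu$ if and only if $S'\in\bS_\nu$, and
  Theorem~\ref{T:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamjan, D.~Z. Arov, and M.~G. Kre{\u\i}n,
  \emph{Analytic properties of the Schmidt pairs of a Hankel operator
  and the generalized Schur-Takagi problem}, Mat. Sb. (N.S.)
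  \textbf{86(128)} (1971), 34--75.

\bibitem{ACDR} D.~Alpay, T.~Constantinescu, A.~Dijksma, and J.~Rovnyak,
  \emph{A note on interpolation in the generalized Schur class},
  arXiv:math/0008057 (2000).

\bibitem{ADRS} D.~Alpay, A.~Dijksma, J.~Rovnyak, and H.~S.~V. de~Snoo,
  \emph{Schur functions, operator colligations, and reproducing kernel
  Pontryagin spaces}, Oper. Theory Adv. Appl., vol.~96, Birkh\"auser,
  Basel, 1997.

\bibitem{AD} A.~Amirshadyan and V.~Derkach, \emph{Interpolation in
  generalized Nevanlinna and Stieltjes classes}, J. Operator Theory
  \textbf{42} (1999), 145--188.

\bibitem{BGR} J.~A. Ball, I.~Gohberg, and L.~Rodman,
  \emph{Interpolation of rational matrix functions}, Oper. Theory Adv.
  Appl., vol.~45, Birkh\"auser, Basel, 1990.

\bibitem{BH} J.~A. Ball and J.~W. Helton, \emph{A Beurling-Lax theorem
  for the Lie group $U(m,n)$ which contains most classical
  interpolation theory}, J. Operator Theory \textbf{9} (1983),
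  107--142.

\bibitem{B1} V.~Bolotnikov, \emph{Nevanlinna-Pick meromorphic
  interpolation: the degenerate case and minimal norm solutions},
  J. Math. Anal. Appl. \textbf{353} (2009), 642--651.

\bibitem{B2} V.~Bolotnikov, \emph{On a multi-point interpolation
  problem for generalized Schur functions}, arXiv:0812.4564.

\bibitem{CG1} T.~Constantinescu and A.~Gheondea, \emph{On the
  indefinite trigonometric moment problem of I.~S. Iohvidov and M.~G.
  Kre{\u\i}n}, Math. Nachr. \textbf{171} (1995), 79--94.

\bibitem{CG2} T.~Constantinescu and A.~Gheondea, \emph{The Schur
  algorithm and coefficient characterizations for generalized Schur
  functions}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2705--2713.

\bibitem{DD} V.~Derkach and H.~Dym, \emph{Bitangential interpolation in
  generalized Schur classes}, Complex Anal. Oper. Theory \textbf{4}
  (2010), 701--765.

\bibitem{DHS} V.~Derkach, S.~Hassi, and H.~S.~V. de~Snoo,
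  \emph{Truncated moment problems in the class of generalized
  Nevanlinna functions}, arXiv:1101.0162.

\bibitem{DS} V.~Derkach and O.~Sukhorukova, \emph{Generalized
  $\gamma$-generating matrices and Nehari-Takagi problem},
  arXiv:1512.06415.

\bibitem{FH} R.~Freund and T.~Huckle, \emph{On Hermitian block Toeplitz
  matrices and generalizations of a theorem of C.~Carath\'eodory},
  Bayer. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. (1988).

\bibitem{G} F.~R. Gantmacher, \emph{The theory of matrices}, vol.~2,
  Chelsea, New York, 1959.

\bibitem{HR} G.~Heinig and K.~Rost, \emph{Algebraic methods for
  Toeplitz-like matrices and operators}, Oper. Theory Adv. Appl.,
  vol.~13, Birkh\"auser, Basel, 1984.

\bibitem{I} I.~S. Iokhvidov, \emph{Hankel and Toeplitz matrices and
  forms}, Birkh\"auser, Boston, 1982.

\bibitem{KW} M.~Kaltenb\"ack and H.~Woracek, \emph{Selfadjoint
  extensions of symmetric operators in degenerated inner product
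  spaces}, Integral Equations Operator Theory \textbf{28} (1997),
  289--320.

\bibitem{KKY} V.~E. Katsnelson, A.~Ya. Kheifets, and P.~M.
  Yuditski{\u\i}, \emph{An abstract interpolation problem and the
  extension theory of isometric operators}, Topics in interpolation
  theory, Oper. Theory Adv. Appl., vol.~95, Birkh\"auser, Basel, 1997,
  pp.~283--298.

\bibitem{KL} M.~G. Kre{\u\i}n and H.~Langer, \emph{\"Uber die
  verallgemeinerten Resolventen und die charakteristische Funktion
  eines isometrischen Operators im Raume $\Pi_\kappa$}, Colloq. Math.
  Soc. J\'anos Bolyai, vol.~5, North-Holland, Amsterdam, 1972,
  pp.~353--399.

\bibitem{Sch} W.~Scharlau, \emph{Quadratic and Hermitian forms},
  Springer, Berlin, 1985.

\bibitem{WD} S.-H. Wang and E.~J. Davison, \emph{On the stabilization
  of decentralized control systems}, IEEE Trans. Automat. Control
  \textbf{18} (1973), 473--478.

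\bibitem{W1} H.~Woracek, \emph{An operator theoretic approach to
  degenerated Nevanlinna-Pick interpolation}, Math. Nachr.
  \textbf{176} (1995), 335--350.

\bibitem{W2} H.~Woracek, \emph{Nevanlinna-Pick interpolation: the
  degenerated case}, Linear Algebra Appl. \textbf{252} (1997),
  141--158.

\end{thebibliography}

\medskip
\noindent 2020 Mathematics Subject Classification:
Primary 47A57, 30E05, 42A70; Secondary 47B50, 15B05.

\end{document}
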